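# A determinantal proof of the Briançon–Skoda theorem for adjoints

Claude

*Autonomous unpublished manuscript*

**Introduction.** Let $I\ne 0$ be an ideal with $\ell$ generators in a regular noetherian domain $R$. The Briançon–Skoda theorem puts the integral closure of $I^{n+\ell-1}$ inside $I^n$. In [L, Thm. (1.4.1)], Lipman replaced the integral closure by a larger ideal, the *adjoint* $\widetilde{I^{n+\ell-1}}$. He proved that

$$\widetilde{I^{n+\ell-1}}\subset I^n \tag{$*$}$$

(i) for $n\gg0$, and (ii) for every $n\ge1$ when $\operatorname{gr}_IR$ has a homogeneous regular element of positive degree; and he proved (iii) that $\widetilde{I^{n+\ell}}\subset I^n$ for every $n\ge0$. We give a short proof of $(*)$ for every $n\ge1$, in all characteristics and with no condition on $\operatorname{gr}_IR$. This contains (i), (ii) and (iii).

Lipman's argument rests on the Jacobian theorem of Lipman and Sathaye [LS, p. 200, Thm. 2], and most of the work lies there. Accounts of that theorem can be found in [H1], [H2] and [SH, Ch. 12]. To prove it, one attaches a fractional ideal to an algebra by means of a presentation and a "special sequence" of relations. One then shows that this fractional ideal is independent of the sequence and of the presentation, that it is determined in codimension one, and that it decreases whenever an integral element is adjoined.

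There are also cohomological approaches. For local rings essentially of finite type over a field of characteristic zero, $(*)$ follows from a vanishing theorem [L, §2]; but Ishizuka and Yoshikawa have shown that this vanishing can fail in every positive characteristic [IY]. Ma, McDonald, R.G. and Schwede have a short derived-category proof of the Briançon–Skoda theorem for integral closures [MMRS]. To carry it over to adjoints one would bring in the trace map of Grothendieck duality, together with the description of the dualizing sheaf by Jacobians.

The proof below needs neither the Jacobian theorem nor duality. Section 1 reduces $(*)$, by computing one differential, to the assertion that a certain fraction lies in the extended Rees ring of $I$. Section 2 exhibits that fraction as the leading coefficient of a multiple of one explicit determinant, and shows by Cramer's rule that this multiple has no denominator. There is a single presentation, all integral elements are adjoined at once, and no fractional ideal has to be constructed. Apart from textbook facts about regular sequences and differentials, we quote only the finiteness of the normalized Rees ring. That result is already used in [L, §1] in setting up the definition of the adjoint.

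The ingredients have earlier sources. Proposition (1.4) is a special case of the Jacobian theorem, so $(*)$ for all $n$ could also be obtained from [LS] and our §1. The extended Rees ring, the choice of relations in general position, and the extraction of a leading coefficient modulo a monic equation all occur in the method of Lipman and Sathaye (see [H2]), which is the closest to ours. Determinants like the one in (2.3) go back to Tate [MR, Appendix] and to Scheja and Storch [SS], and Lemma (2.1) is a familiar fact associated with Wiebe [W]. What is offered here is the direct argument of §2 that joins them.

## 1. Adjoints and the extended Rees ring

Let $R$ be a regular noetherian domain and $K$ its field of fractions. For an algebra $B$ essentially of finite type over a noetherian ring $A$, write $J_{B/A}$ for the 0-th Fitting ideal of $\Omega^1_{B/A}$. A *prime divisor* of $R$ is a discrete rank-one valuation $v$ of $K$ whose ring $R_v$ contains $R$ and is essentially of finite type over $R$.

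**Definition (1.1)** ([L, (1.1)]). The *adjoint* $\widetilde I$ of an $R$-ideal $I$ consists of those $r\in K$ such that

$$rJ_{R_v/R}\subset IR_v\qquad\text{for every prime divisor $v$ of $R$.}$$

*Remarks* **(1.2).** (a) Taking for $R_v$ the localizations of $R$ at its height one primes, we see that $\widetilde I\subset R$.

(b) A prime divisor of a localization $R_m$ is also a prime divisor of $R$, with the same module of differentials. Hence $\widetilde I\subset\widetilde{IR_m}$.

(c) We leave aside the zero ideal, whose adjoint is zero (by convention, if $R=K$), and for which (i)–(iii) are trivial.

**Theorem (1.3).** *If $I=(a_1,\dots,a_\ell)$ is a nonzero ideal in a regular noetherian domain $R$, then*

$$\widetilde{I^{n+\ell-1}}\subset I^n\qquad(n\ge1).$$

We deduce this from the following statement, which is proved in §2.

**Proposition (1.4).** *Let $T$ be a regular noetherian domain, let $u,a_1,\dots,a_\ell\in T$ with $u\neq0$, and set $S:=T[a_1/u,\dots,a_\ell/u]$. Assume that the normalization $\bar S$ of $S$ is a finite $S$-module. Let $c\in T[1/u]$ be such that*

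$$cJ_{W/T}\subset W$$

*whenever $W$ is the localization of $\bar S$ at a minimal prime of $u\bar S$. Then $cu^\ell\in S$.*

Note that $\bar S\subset T[1/u]$, since $T[1/u]$ is normal, and that each $W$ is a discrete valuation ring.

**(1.5).** By (1.2), we may assume in proving the Theorem that $R$ is local. Let $u$ be an indeterminate, of degree $-1$, and set

$$T:=R[u],\qquad S:=T[a_1/u,\dots,a_\ell/u]=\bigoplus_{n\in\mathbb Z}I^nu^{-n},$$

where $I^n:=R$ for $n\le0$. The normalization of $S$ is the graded ring $\bar S=\bigoplus\overline{I^n}\,u^{-n}$. Rees's theorem says that this ring is a finite $S$-module for any ideal in a noetherian local ring with reduced completion ([R]; see also [SH, §§5.2, 9.2]). So Proposition (1.4) is applicable, and we need only find $J_{W/T}$.

**Lemma (1.5.1).** *Let $q$ be a minimal prime of $u\bar S$, and $W:=\bar S_q$. There is a prime divisor $v$ of $R$ such that $R_v\subset W$ and*

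$$J_{W/T}=uJ_{R_v/R}W.$$

*Proof.* The prime $q$ is homogeneous, of height one, and $p:=q\cap R$ contains $I$. We claim that $q$ does not contain every $a_i/u$. Otherwise it would contain all homogeneous elements of positive degree, by their equations of integral dependence, as well as those of negative degree, which are multiples of $u$. Then the nonzero prime $pR[u,1/u]\cap\bar S$, which does not contain $u$, would lie strictly inside $q$. This is impossible.

So there is an $a\in I$ with $x:=a/u\notin q$. As $x$ has degree one,

$$\bar S[1/x]=A[x,1/x],$$

where the degree-zero part $A$ is a normal, finitely generated $R$-subalgebra of $K$. The homogeneous prime $q\bar S[1/x]$ is extended from a height one prime of $A$. The localization of $A$ at that prime is the ring $R_v$ of a prime divisor, and $W$ is a localization of the polynomial ring $R_v[x]$. Therefore

$$\Omega^1_{W/R}=\bigl(W\otimes_{R_v}\Omega^1_{R_v/R}\bigr)\oplus W\,dx .$$

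Since $ux=a\in R$, we have $du=-(u/x)\,dx$; and $x$ is a unit in $W$. Hence

$$\Omega^1_{W/T}=\Omega^1_{W/R}\big/W\,du\;\cong\;\bigl(W\otimes_{R_v}\Omega^1_{R_v/R}\bigr)\oplus W/uW .$$

Taking Fitting ideals gives the result. ∎

*Proof of Theorem (1.3).* Given $r\in\widetilde{I^{n+\ell-1}}$, set $c:=r/u^{n+\ell}\in T[1/u]$. For $W$ and $v$ as in the Lemma,

$$cJ_{W/T}=u^{-(n+\ell-1)}\,rJ_{R_v/R}W\subset (I/u)^{n+\ell-1}W\subset W.$$

By Proposition (1.4), $ru^{-n}=cu^\ell\in S$. In other words, $r\in I^n$. ∎

The number of generators can be replaced, as usual, by the analytic spread (cf. [L, Cor. (1.4.3)]).

**Corollary (1.6).** *If $(R,m)$ is a regular local ring and $I\subset m$ is a nonzero ideal of analytic spread $\ell$, then $\widetilde{I^{n+\ell-1}}\subset I^n$ for all $n\ge1$.*

*Proof.* The preceding proof used the condition in (1.1) only for Rees valuations of $I$, i.e., for one-dimensional local rings of the normalized blowup in which $I$ generates a proper ideal. (The scheme $\operatorname{Spec}A$ is open in that blowup.)

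Set $R':=R[t]_{mR[t]}$. Its residue field is infinite, so $IR'$ has an $\ell$-generated reduction $I_0$. The normalized blowup of $I_0$ is obtained from that of $I$ by the base change $R\to R'$. Thus any Rees valuation ring $V'$ of $I_0$ is a localization of $R_v[t]$ for some Rees valuation $v$ of $I$, and we have $J_{V'/R'}=J_{R_v/R}V'$ and $I_0V'=IV'$. The proof of (1.3), applied to $I_0$, now puts every $r\in\widetilde{I^{n+\ell-1}}$ in $I_0^n\cap R\subset I^nR'\cap R=I^n$. ∎

## 2. A determinant

This section contains the proof of Proposition (1.4). We call a sequence *regular* if each member is a nonzerodivisor modulo its predecessors. The unit ideal is allowed, so regularity survives localization. In matrix equations, sequences are treated as columns. By *Cramer's rule* we mean that if $h=Mg$ with $M$ a square matrix, then each $g_i\det M$ lies in the ideal generated by $h$.

**Lemma (2.1).** *Let $z=(z_1,\dots,z_N)$ be a regular sequence in a ring $\Lambda$, and let $H,H'$ be $N\times N$ matrices over $\Lambda$ with $Hz=H'z=:h$. Then $\det H\equiv\det H'\pmod{h\Lambda}$.*

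*Proof.* We can pass from $H$ to $H'$ one row at a time, so suppose that they differ in only one row, say the first. Regard their rows $\rho_i,\rho_i'$ as elements of degree one in the Koszul complex $(\bigwedge^\bullet\Lambda^N,\partial)$ of $z$, so that $\partial\rho_i=\partial\rho_i'=h_i$. Since $z$ is regular, the cycle $\rho_1-\rho_1'$ equals $\partial\sigma$ for some $\sigma$ of degree two [M, Thm. 16.5]. Set $\tau:=\rho_2\wedge\dots\wedge\rho_N$. Then $\sigma\wedge\tau$ has degree $N+1$, so it vanishes, and applying $\partial$ we get

$$(\rho_1-\rho_1')\wedge\tau=-\sigma\wedge\partial\tau .$$

In $\bigwedge^N\Lambda^N=\Lambda$, the left side is $\det H-\det H'$, and the right side lies in $h\Lambda$. ∎

**(2.2).** *The equations.* With notation as in (1.4), set $x_i:=a_i/u$ and write $\bar S=S[y_1,\dots,y_s]$. Let

$$P:=T[X_1,\dots,X_\ell,Y_1,\dots,Y_s],\qquad N:=\ell+s,$$

and let $Q$ be the kernel of the $T$-algebra map $P\to\bar S$ taking $(X,Y)$ to $(x,y)$. All the $x_i$ and $y_j$ lie in $T[1/u]$, so $QP[1/u]$ is generated by the regular sequence

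$$z:=(X_1-x_1,\dots,X_\ell-x_\ell,\;Y_1-y_1,\dots,Y_s-y_s).$$

Thus $Q$ is a prime of height $N$, not containing $u$. Likewise $Q_0:=Q\cap T[X]$ is a prime of height $\ell$, generated by the $X_i-x_i$ once $u$ is inverted.

We choose successively

$$f_i\in(uX_i-a_i)+Q_0^2\qquad(1\le i\le\ell)$$

so that $u,f_1,\dots,f_\ell$ is a regular sequence in $T[X]$. Suppose that $f_1,\dots,f_{i-1}$ have been found. By the unmixedness theorem [M, Thm. 17.6], the associated primes of $(u,f_1,\dots,f_{i-1})$ all have height $i\le\ell$. They contain $u$, so none of them contains $Q_0$. By prime avoidance, some element of $Q_0^2$ lies in exactly those of these primes which do not contain $uX_i-a_i$. Adding it to $uX_i-a_i$ gives $f_i$.

Next, since $y_j$ is integral over $S$, there is an $F_j\in Q\cap T[X,Y_j]$ which is monic in $Y_j$, say of degree $d_j$. Set

$$h:=(f_1,\dots,f_\ell,F_1,\dots,F_s),\qquad C:=P/hP .$$

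The members of $h$ lie in $Q$. A monic polynomial is never a zerodivisor, so $(u,h)$ is a regular sequence in $P$. Regular sequences in the maximal ideal of a noetherian local ring can be permuted, so $u$ is a nonzerodivisor in $C$. The associated primes of $C[1/u]/C$ are those of $C/uC$, and by unmixedness these are minimal. Hence:

**(2.2.1)** *An element of $C[1/u]$ lies in $C$ if, for every minimal prime $p$ of $(u,h)P$, its image in $C_p[1/u]$ lies in $C_p$.*

**(2.3).** *The determinant.* We express $h$ in terms of $z$. As $uX_i-a_i=u(X_i-x_i)$, the choice of the $f_i$ allows us to write $f=H_0\cdot(X-x)$, where $H_0$ is an $\ell\times\ell$ matrix over $T[1/u][X]$ whose value at $X=x$ is $u$ times the identity. Also,

$$F_j(X,Y_j)\equiv F_j(x,Y_j)=G_j(Y_j)\,(Y_j-y_j)\quad\bmod (X_1-x_1,\dots,X_\ell-x_\ell),$$

with $G_j\in T[1/u][Y_j]$ monic of degree $d_j-1$. So $h=Hz$ for a block triangular matrix $H$ over $P[1/u]$, whose determinant is

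$$\delta:=\det H=(\det H_0)\,G_1\cdots G_s .$$

**Lemma (2.3.1).** *For $c$ as in (1.4), the image of $c\delta$ in $C[1/u]$ lies in $C$.*

*Proof.* Let $p$ be as in (2.2.1), and set $\Lambda:=P_p[1/u]$. We must show that $c\delta\in P_p+h\Lambda$.

By Cramer's rule, $\delta\,Q\Lambda=\delta\,z\Lambda\subset h\Lambda$. If $Q\not\subset p$, then $Q\Lambda=\Lambda$, so $\delta\in h\Lambda$ and we are done.

If $Q\subset p$, then $p/Q$ is a minimal prime of $u\bar S$, so $P_p/QP_p$ is one of the rings $W$ in (1.4). Both $P_p$ and $W$ are regular, so the height $N$ ideal $QP_p$ is generated by $N$ elements $g=(g_1,\dots,g_N)$ [M, Thm. 14.2]. Write

$$h=Mg,\qquad g=Bz,$$

with $M$ a square matrix over $P_p$ and $B$ one over $\Lambda$. Lemma (2.1), applied to $H$ and $MB$, gives

$$\delta\equiv\det M\,\det B\pmod{h\Lambda}.$$

Differentiating $g=Bz$ shows that $B$ is congruent modulo $Q\Lambda$ to the Jacobian matrix $\partial g/\partial(X,Y)$, whose image over $W$ presents $\Omega^1_{W/T}$. So the image of $\det B$ in $\Lambda/Q\Lambda=W[1/u]$ is a generator of the $W$-ideal $J_{W/T}$. The hypothesis $cJ_{W/T}\subset W$ therefore says that

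$$c\det B\equiv e\pmod{Q\Lambda}\qquad\text{for some } e\in P_p .$$

By Cramer's rule again, $(\det M)\,Q\Lambda\subset h\Lambda$. Hence

$$c\delta\equiv(\det M)(c\det B)\equiv e\det M\pmod{h\Lambda},$$

and $e\det M\in P_p$. ∎

**(2.4).** *The leading coefficient.* The ring

$$D:=S[Y_1,\dots,Y_s]\big/\bigl(F_1(x,Y_1),\dots,F_s(x,Y_s)\bigr)$$

is a free $S$-module on the monomials $\prod Y_j^{\alpha_j}$ with $0\le\alpha_j<d_j$. The same monomials form a basis of $D[1/u]$ over $S[1/u]=T[1/u]$. Since $f_i(x)=0$, the substitution $X\mapsto x$ defines a homomorphism $C\to D$. After $u$ is inverted, it takes $c\delta$ to

$$cu^\ell\,G_1(Y_1)\cdots G_s(Y_s).$$

By Lemma (2.3.1) this element lies in $D$, so its coordinates lie in $S$. Its coordinate at $\prod Y_j^{d_j-1}$ is $cu^\ell$. This proves Proposition (1.4), and with it Theorem (1.3). ∎
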